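\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,fullpage,amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem*{theoI}{Theorem I}
\newtheorem*{theoII}{Theorem II}
\theoremstyle{definition}
\newtheorem{vide}[prop]{}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{exam}[prop]{Examples}
\newtheorem{nota}[prop]{Notation}
\numberwithin{equation}{prop}

\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Y}{\mathfrak{Y}}
\newcommand{\W}{\mathfrak{W}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\PP}{\mathcal{P}}
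\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\RG}{\mathbb{R}\underline{\Gamma}^{\dagger}_{Z}}
\newcommand{\LD}{\smash{\underrightarrow{LD}}^{\mathrm{b}}_{\Q,\mathrm{coh}}}
\newcommand{\Dcoh}{D^{\mathrm{b}}_{\mathrm{coh}}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title{On the preservation of coherence in a single degree\\
by extraordinary inverse image and local cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $u\colon\ZZ\hookrightarrow\X$ be a closed immersion of codimension $e$ between smooth
$p$-adic formal schemes. Logarithmic and overconvergent singularities are allowed.
Let $\E$ be a bounded coherent complex of Berthelot's arithmetic $\D$-modules on $\X$, and let
$i$ be an integer. We prove that the local cohomology sheaf $\HH^{\dagger i}_Z(\E)$ is coherent
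if and only if $\HH^iu^!(\E)$ is coherent, whatever happens in the other degrees.
For $i=e$, this replaces the two hypotheses of a theorem of Caro (an isocrystal in degree $e$,
acyclicity in lower degrees) by a necessary and sufficient condition.
More precisely, the canonical map $u_+\HH^iu^!(\E)\to\HH^{\dagger i}_Z(\E)$ is always injective,
and it is bijective exactly at the points where the stalk of $\HH^iu^!(\E)$ is countably generated.
For the inductive system $\HH^iu^{(\bullet)!}(\E^{(\bullet)})$ to be coherent, we show that
coherence of $u^!(\E)$ in degrees $i$ and $i+1$ suffices, and that coherence in degree $i$ alone
does not.
\end{abstract}

\tableofcontents

\section*{Introduction}

Throughout, $\V$ is a complete discrete valuation ring of mixed characteristic $(0,p)$ whose
residue field $k$ is perfect. We are given a closed immersion $u\colon\ZZ\hookrightarrow\X$, of pure
codimension $e\geq1$, between smooth, separated and quasi-compact formal $\V$-schemes.
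We are also given a divisor $T$ of $X$ which cuts out a divisor $U$ on $Z$, and a strict normal
crossing divisor $\mathfrak D$ of $\X$ transversal to $\ZZ$. The latter defines log formal schemes
$\X^\sharp$ and $\ZZ^\sharp$ for which $u$ is exact. We abbreviate Berthelot's sheaves of
differential operators (\cite{Be1}, and \cite{Mon} in the logarithmic case) as
\[
\D^{(m)}_{\X}:=\widehat{\D}^{(m)}_{\X^\sharp}(T),\quad
\D^{\dagger}_{\X}:=\D^\dagger_{\X^\sharp}({}^\dagger T)_\Q,\quad
\D^{(m)}_{\ZZ}:=\widehat{\D}^{(m)}_{\ZZ^\sharp}(U),\quad
\D^{\dagger}_{\ZZ}:=\D^\dagger_{\ZZ^\sharp}({}^\dagger U)_\Q .
\]
Inverting $p$ and letting the level grow gives an equivalence
$\varinjlim\colon\LD(\D^{(\bullet)}_\X)\cong\Dcoh(\D^\dagger_\X)$ (see \cite{Be2}, \cite{Car16}).
For $\E\in\Dcoh(\D^\dagger_\X)$ we write $\E^{(\bullet)}$ for the corresponding inductive system.

On inductive systems, the local cohomology functor $\RG$ is isomorphic to
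$u^{(\bullet)}_+u^{(\bullet)!}$. However, $u_+^{(\bullet)}$ involves a completion at each level,
which cannot be read off from the $\D^\dagger_\ZZ$-modules $\HH^iu^!(\E)$. It is therefore not
formal that finiteness of these modules passes to $\HH^{\dagger i}_Z(\E):=\HH^i\RG(\E)$, or to the
inductive systems. Caro studied this problem in \cite{Car12}, after treating localisation outside a
divisor in \cite[3.5.2]{Car16}. For a coherent module $\E$ he obtained results in the two extreme
degrees.
\begin{itemize}
\item The module $\HH^{\dagger0}_Z(\E)$ is coherent if and only if $\HH^0u^!(\E)$ is
\cite[3.3.4]{Car12}.
\item The module $\HH^{\dagger e}_Z(\E)$ is coherent provided that $u^*(\E)=\HH^eu^!(\E)$ is an
overconvergent log-isocrystal and that the sheaves $\HH^ju^!(\E)$, $j<e$, are locally acyclic for
global sections \cite[3.4.6]{Car12}.
\end{itemize}
For $e=1$ he deduced that $u^{(\bullet)!}(\E^{(\bullet)})$ is coherent when $\HH^0u^!(\E)$ is
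coherent and $\HH^1u^!(\E)$ is an isocrystal \cite[3.4.7--3.4.9]{Car12}. He left the general
comparison of $u_+u^!(\E)$ with $\RG(\E)$ open \cite[3.4.10]{Car12}.

Our main result treats every degree separately and has no hypothesis. In its statement $u_+$ is the
ordinary, uncompleted, tensor product with the transfer bimodule.

\begin{theoI}[see \ref{main}]
Let $\E\in\Dcoh(\D^\dagger_\X)$ and $i\in\Z$.
\begin{enumerate}
\item The canonical morphism $c^i\colon u_+\HH^iu^!(\E)\to\HH^{\dagger i}_Z(\E)$ is injective.
\item It is bijective at a point $x\in Z$ if and only if the stalk of $\HH^iu^!(\E)$ at $x$ is
countably generated, and if and only if the stalk of $\HH^{\dagger i}_Z(\E)$ at $x$ is countably
generated.
\item The $\D^\dagger_\X$-module $\HH^{\dagger i}_Z(\E)$ is coherent (resp.\ of finite type, resp.\
zero) if and only if the $\D^\dagger_\ZZ$-module $\HH^iu^!(\E)$ is.
\end{enumerate}
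\end{theoI}

One may hope that coherence in one degree also passes to the inductive systems. This is false, but
a weak condition in the next degree repairs it. For a module and $i=e$, that condition is empty.

\begin{theoII}[see \ref{systems} and \ref{counter}]
If $\HH^iu^!(\E)$ is coherent and the stalks of $\HH^{i+1}u^!(\E)$ are countably generated, then
$\HH^iu^{(\bullet)!}(\E^{(\bullet)})$ and $\HH^i\RG(\E^{(\bullet)})$ are coherent up to
lim-ind-isogeny. On the other hand, for suitable $\V$ and $e=4$, there is a coherent module $\E$
such that $\HH^3u^!(\E)=0$ while $\HH^3u^{(\bullet)!}(\E^{(\bullet)})$ is not coherent up to
lim-ind-isogeny.
\end{theoII}

The obstacle to working in one degree is that the other cohomology sheaves of $u^!(\E)$ need not be
acyclic on affine opens (see \ref{examples}). A hypothesis on $\HH^iu^!(\E)$ then gives no direct
control of the complex of global sections, and we have to work with germs. As in \cite{Car12},
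uniformity in the level comes from the open mapping theorem, that is, from Baire's theorem.
When $k$ is uncountable, however, a point may have no countable basis of neighbourhoods, and Baire's
theorem does not apply to germs. We overcome this by descending to a countable residue field.

\bigskip

The paper is organised as follows. The first section contains the topological tools, including this
descent. The second studies the germs of a class of inductive systems of complexes, and proves a
coherence criterion for them which involves two consecutive degrees. The last section applies this to
$u^!$ and $\RG$, proves Theorems I and II, and ends with the counterexample.

\section*{Notation}
We write $K$ for the fraction field of $\V$ and $\pi$ for a uniformiser. Special fibres are denoted
by roman letters. \emph{Complete} means $p$-adically separated and complete, \emph{torsion} means
$p$-power torsion, and \emph{countable} includes finite. Modules are left modules unless stated
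otherwise, and $N_\Q:=N\otimes_\Z\Q$. If $N$ is a module over a commutative ring $A$ and $g\in A$,
then $N_{\{g\}}$ is the $p$-adic completion of $N[1/g]$. Sheaves on $\ZZ$ are identified with sheaves
on $\X$ supported in $Z$. Numbers in references to \cite{Car12} are those of the arXiv version.

\section{Topological preliminaries}

\subsection{Complete modules}

The first lemma is an integral form of the classical argument behind the open mapping theorem
(compare \cite[\S8]{Sch}). No image is assumed to be closed.

\begin{lemm}\label{baire}
Let $\phi_n\colon N\to Q_n$ and $\psi_n\colon S_n\to Q_n$ be homomorphisms of complete abelian
groups, where $n$ runs through a countable set. Suppose that for each $z\in N$ there are $n$ and
$a\in\N$ with $p^a\phi_n(z)\in\psi_n(S_n)$. Then $n$ and $a$ can be chosen independently of $z$.
\end{lemm}

\begin{proof}
The subgroups $N_{n,a}=\{z : p^a\phi_n(z)\in\psi_n(S_n)\}$ cover $N$. By Baire's theorem the closure
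of one of them contains $p^bN$ for some $b$. Hence $p^bN\subset N_{n,a}+p^{b+1}N$. By iteration, for
any $z\in N$ we can write $p^bz=\sum_{j\geq0}p^jz_j$ with $z_j\in N_{n,a}$. Choose $s_j\in S_n$ with
$p^a\phi_n(z_j)=\psi_n(s_j)$. Then $p^{a+b}\phi_n(z)=\psi_n(\sum_jp^js_j)$.
\end{proof}

\begin{lemm}\label{coeff}
Let $R$ be a complete left noetherian ring and let $\Xi=\widehat\bigoplus_\nu\xi_\nu R$ be the
completion of a free right $R$-module. For every left $R$-module $H$, the map
\[
\Xi\otimes_RH\longrightarrow\prod_\nu H,\qquad
\Big(\sum_\nu\xi_\nu P_\nu\Big)\otimes h\longmapsto(P_\nu h)_\nu ,
\]
is injective. In particular $\Xi$ is flat.
\end{lemm}

\begin{proof}
Let $\sum_{j=1}^rP_j\otimes h_j$ be in the kernel, with $P_j=\sum_\nu\xi_\nu P_{j\nu}$. Let
$N\subset R^r$ be the module of relations between the $h_j$, with generators $n_l=(n_{lj})_j$,
$1\leq l\leq s$. The vectors $v_\nu=(P_{j\nu})_j$ lie in $N$ and tend to $0$ in $R^r$. Some $p^b$
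kills the torsion of $R^r/N$, so $N\cap p^{a+b}R^r\subset p^aN$ for all $a$. We can therefore write
$v_\nu=\sum_lQ_{l\nu}n_l$ with $Q_{l\nu}\to0$. With $Q_l=\sum_\nu\xi_\nu Q_{l\nu}\in\Xi$ we get
$\sum_jP_j\otimes h_j=\sum_lQ_l\otimes\sum_jn_{lj}h_j=0$. Flatness follows because products preserve
injections.
\end{proof}

\begin{vide}[Completion of a complex]\label{uct}
For a $\V$-module $M$ put $\Lambda_0(M)=\mathrm{Ext}^1_\V(K/\V,M)$ and
$\Lambda_1(M)=\mathrm{Hom}_\V(K/\V,M)$. The functor $\Lambda_0$ is right exact. If the torsion of $M$
is killed by a power of $p$, then $\Lambda_1(M)=0$ and $\Lambda_0(M)$ is the completion of $M$.
For a bounded complex $C$ of torsion-free $\V$-modules, the termwise completion $\widehat C$
represents the derived completion $\mathbb R\mathrm{Hom}_\V(K/\V,C)[1]$ (see
\cite[Tag 091N]{Stacks}). The universal coefficient theorem gives exact sequences, natural in $C$,
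\begin{equation}\label{uct-eq}
0\to\Lambda_0(H^iC)\to H^i(\widehat C)\to\Lambda_1(H^{i+1}C)\to0 .
\end{equation}
\end{vide}

\subsection{Descent to a countable residue field}

Let $A$ be a complete torsion-free commutative $\V$-algebra such that $A/\pi A$ is of finite type
over $k$, and let $x$ be any point of $\mathrm{Spec}(A/\pi A)$. A bar denotes reduction modulo $\pi$.

\begin{defi}
A \emph{lattice} over $A$ is a complete torsion-free $A$-module $N$ such that $\overline N$ has
countable dimension over $k$. Any lift of a basis of $\overline N$ is a topological basis of $N$ over
$\V$. The modules $N_{\{g\}}$ are again lattices, and so is the kernel of an $A$-linear map between
lattices.
\end{defi}

\begin{vide}[Countable models]\label{models}
Suppose given countably many lattices, including $A$, and countably many $A$-linear maps between
them. Choose topological bases, that of $A$ containing $1$. The matrices of the maps and the
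structure constants of the products $A\times N\to N$ form a countable subset $\Omega$ of $\V$.

Write $\V=\mathrm W(k)[\pi]$, where $\pi$ is a root of an Eisenstein polynomial. The coefficients of
this polynomial, and the coordinates over $\mathrm W(k)$ of the elements of $\Omega$, have countably
many Witt components. Let $k_0$ be the algebraic closure in $k$ of the field which they generate.
Then $k_0$ is countable, perfect and algebraically closed in $k$. The ring
$\V_0=\mathrm W(k_0)[\pi]$ is a complete discrete valuation ring containing $\Omega$, with
uniformiser $\pi$ and residue field $k_0$.

For each of our lattices $N$, let $N_0$ be the set of elements with coordinates in $\V_0$. Then $A_0$
is a subring of $A$, each $N_0$ is an $A_0$-module, the given maps preserve these submodules, and
\[
N=\V\widehat\otimes_{\V_0}N_0=A\widehat\otimes_{A_0}N_0 .
\]
The ring $\overline A_0$ is countable. We choose a countable set $\Sigma\subset A_0$ of lifts of the
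elements of $\overline A_0$ which do not vanish at $x$.
\end{vide}

The projectivity in the next proof is an elementary case of the principle of Raynaud and Gruson that
a smooth affine morphism with geometrically integral fibres has a projective algebra
\cite[I.3.3]{RG}.

\begin{lemm}\label{split}
In the situation of \ref{models}, let $g\in A$ with $g(x)\neq0$. There are $h\in\Sigma$, elements
$b_\alpha\in A_{\{gh\}}$ and, for each of our lattices $N$, additive maps
$\ell_\alpha\colon N_{\{gh\}}\to(N_0)_{\{h\}}$ with the following properties.
\begin{enumerate}
\item The $\ell_\alpha$ commute with the given maps, and one of them, $\ell_0$, is a retraction of
the natural map $(N_0)_{\{h\}}\to N_{\{gh\}}$.
\item For $z\in N_{\{gh\}}$, the family $(\ell_\alpha(z))_\alpha$ tends to $0$ and
$z=\sum_\alpha b_\alpha\ell_\alpha(z)$.
\end{enumerate}
\end{lemm}

\begin{proof}
Write $\overline g=\sum_j\lambda_j\otimes a_j$ in $k\otimes_{k_0}\overline A_0$, with the $\lambda_j$
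linearly independent over $k_0$. Some $a_j$ does not vanish at $x$. Let $h\in\Sigma$ be its lift, and
put $B_0=(A_0)_{\{h\}}$ and $B=A_{\{gh\}}$.

1) {\it The $\overline B_0$-module $\overline B$ is the direct sum of $\overline B_0$ and a
projective module.}
Let $k_1=\{\mu_1,\mu_2,\dots\}$ be the countable field generated over $k_0$ by the $\lambda_j$, and
put $L=(k_1\otimes_{k_0}\overline B_0)[1/\overline g]$. As $\overline B=k\otimes_{k_1}L$ is a direct
sum of copies of $L$, it suffices to prove the claim for $L$.

Let $F_n\subset k_1$ be the $k_0$-span of the monomials of degree at most $n$ in the $\lambda_j$ and
$\mu_1,\dots,\mu_n$. Thus $F_0=k_0$. Multiplication by $\overline g$ is a map of finite free modules
$F_n\otimes\overline B_0\to F_{n+1}\otimes\overline B_0$. Let $\kappa$ be the residue field of a
prime of $\overline B_0$. The ring $k_1\otimes_{k_0}\kappa$ is a domain, because $k_0$ is perfect and
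algebraically closed in $k_1$. The image of $\overline g$ in it is nonzero, because $\overline h$ is
a unit of $\overline B_0$. So our map is injective on every fibre, hence split injective with
projective cokernel.

It follows that the submodules $L_n=\overline g^{\,-n}(F_n\otimes\overline B_0)$ of $L$ increase,
that $L_0=\overline B_0$, and that $L_{n+1}/L_n$ is projective. The elements
$\mu_s/\overline g^{\,r}$ with $r\geq1$ generate $L$, and they lie in $L_n$ for $n\geq\max(r,s)$.
Hence $L\cong L_0\oplus\bigoplus_nL_{n+1}/L_n$.

2) {\it Lifting.}
By Eilenberg's trick, a projective module becomes free after adding a suitable free module. So there
is a completed free $B_0$-module $F$ such that $\overline B\oplus\overline F$ has a basis containing
$(1,0)$. Since $B\oplus F$ is complete and torsion-free, this basis lifts to a topological basis of
$B\oplus F$ over $B_0$ containing $(1,0)$. Let the $b_\alpha$ be the components in $B$ of the basis
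vectors. Let $\ell_\alpha\colon B\to B_0$ be the restrictions of the coordinate forms, with $\ell_0$
corresponding to $(1,0)$. This proves the lemma for $N=A$. In general
$N_{\{gh\}}=B\widehat\otimes_{B_0}(N_0)_{\{h\}}$, and we take
$\ell_\alpha\widehat\otimes\mathrm{id}$.
\end{proof}

\begin{prop}[Baire's theorem for germs]\label{germ-baire}
For $n\in\N$, let $\phi_n\colon N\to Q_n$ and $\psi_n\colon S_n\to Q_n$ be $A$-linear maps of
lattices. Suppose that for each $z\in N$ there are $n,a\in\N$ and $g\in A$ with $g(x)\neq0$ such that
\[
p^a\phi_n(z)\in\psi_n\big((S_n)_{\{g\}}\big)\quad\text{in }(Q_n)_{\{g\}} .
\]
Then $n$, $a$ and $g$ can be chosen independently of $z$.
\end{prop}

\begin{proof}
Take a countable model of these data. Let $z\in N_0$, and let $n,a,g$ be as in the hypothesis.
Restrict the relation to $(Q_n)_{\{gh\}}$ and apply the retraction $\ell_0$ of \ref{split}. We find
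that $p^a\phi_n(z)\in\psi_n((S_{n,0})_{\{h\}})$ in $(Q_{n,0})_{\{h\}}$, with $h\in\Sigma$. There are
only countably many pairs $(n,h)$. By \ref{baire}, one triple $(n,h,a)$ serves for all $z\in N_0$.
In particular the chosen basis vectors $z_j$ of $N$ satisfy $p^a\phi_n(z_j)=\psi_n(s_j)$ with
$s_j\in(S_n)_{\{h\}}$. Any element of $N$ is $z=\sum c_jz_j$, with $c_j\in\V$ tending to $0$, and
then $p^a\phi_n(z)=\psi_n(\sum c_js_j)$.
\end{proof}

\begin{prop}\label{countable-opens}
Let $d\colon N\to N'$ be an $A$-linear map of lattices. There is a countable set $\Sigma$ of elements
of $A$ not vanishing at $x$ with the following property. For each $g\in A$ with $g(x)\neq0$ there is
$h\in\Sigma$ such that every element of $\ker(d_{\{gh\}})$ has the form $\sum_{l\geq0}b_lz_l$, where
$z_l\in\ker(d_{\{h\}})$ and the $b_l\in A_{\{gh\}}$ tend to $0$.
\end{prop}

\begin{proof}
Take a countable model of $d$ and apply \ref{split}. If $dz=0$, then the $\ell_\alpha(z)$ lie in
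$\ker(d_{\{h\}})$ and tend to $0$, so only countably many are nonzero. As $N'_{\{h\}}$ is
torsion-free, these can be written $p^{r_l}z_l$ with $dz_l=0$ and $r_l\to\infty$. Absorb the factors
$p^{r_l}$ into the coefficients $b_\alpha$.
\end{proof}

\section{Complexes of countable type in the theory of arithmetic $\D$-modules}

In this section $\Y=\mathrm{Spf}\,A$ is a smooth affine formal $\V$-scheme with local coordinates.
It is equipped with a strict normal crossing divisor defined by some of the coordinates, and with a
principal divisor of its special fibre. We write $\D^{(m)}$ and $\D^\dagger$ for the associated
sheaves, as in the introduction. We shall apply the results both to $\ZZ$ and to $\X$.

The sections of $\D^{(m)}$ on an affine open form a complete, torsion-free and noetherian ring.
Coherent modules over $\D^{(m)}$ and over $\D^\dagger$ satisfy Theorems A and B on affine opens.
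For these facts see \cite[\S\S3.3--3.6 and 4.3]{Be1} and \cite{Mon}.

\subsection{Germs of cohomology classes}

\begin{defi}
A bounded complex $\CC^{(\bullet)}$ of $\D^{(\bullet)}$-modules is \emph{of countable type} if, for
every term $\NN$ of every $\CC^{(m)}$, the module $N=\Gamma(\Y,\NN)$ is a lattice over $A$ and
$\Gamma(D(g),\NN)=N_{\{g\}}$ for all $g\in A$. For instance $\D^{(\bullet)}$ is of countable type.
\end{defi}

\begin{nota}
Let $\CC^{(\bullet)}$ be of countable type, and put $\CC=\varinjlim_m\CC^{(m)}_\Q$. A \emph{stage} is
a pair $s=(\W,m)$ consisting of a principal open of $\Y$ and a level. It is a stage \emph{at $x$} if
$x\in\W$. We write $(\W,m)\leq(\W',m')$ if $\W'\subset\W$ and $m'\geq m$. We put
\[
R_s=\Gamma(\W,\D^{(m)}),\qquad C_s=\Gamma(\W,\CC^{(m)}),\qquad H^i_s=H^i(C_s).
\]
All transition maps are denoted by $\tau$, or omitted. The stalks $\D^\dagger_x$ and $\HH^i(\CC)_x$
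are the filtered colimits of the $R_{s,\Q}$ and of the $H^i_{s,\Q}$ over the stages at $x$. We write
$[z]$ for the image in $\HH^i(\CC)_x$ of a cocycle $z\in C^i_s$.
\end{nota}

\begin{prop}\label{germs}
For $x\in\Y$ and $i\in\Z$, the following conditions are equivalent.
\begin{enumerate}
\item[(a)] The $\D^\dagger_x$-module $\HH^i(\CC)_x$ is countably generated.
\item[(b)] For every stage $s$ at $x$, there are a stage $s'\geq s$ at $x$ and $a\in\N$ such that
$p^a\tau(H^i_s)$ lies in a finitely generated $R_{s'}$-submodule of $H^i_{s'}$.
\item[(c)] For every stage $s$ at $x$ and every sequence $(z_n)_{n\geq0}$ of cocycles in $C^i_s$,
there is $n$ such that $[z_n]\in\sum_{j<n}\D^\dagger_x[z_j]$.
\end{enumerate}
\end{prop}

\begin{proof}
1) {\it Each of (a) and (c) implies (b).}
Let $N$ be the lattice of cocycles in $C^i_s$. Under (c), the image of $N$ generates a finitely
generated submodule of $\HH^i(\CC)_x$. So under either hypothesis there are cocycles
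$y_1,y_2,\dots$, defined at various stages at $x$, such that the image of $N$ lies in
$\sum_j\D^\dagger_x[y_j]$. Choose stages $s\leq s_1\leq s_2\leq\cdots$ at $x$, with levels tending to
infinity, such that $y_1,\dots,y_n$ are defined at $s_n$. Put
\[
Q_n=C^i_{s_n},\qquad S_n=(R_{s_n})^n\oplus C^{i-1}_{s_n},\qquad \phi_n=\tau,\qquad
\psi_n\big((P_j)_j,w\big)=\sum_jP_jy_j+dw .
\]
For $z\in N$, a relation expressing $[z]$ in terms of the $[y_j]$ holds at some stage after
multiplication by a power of $p$. This is the hypothesis of \ref{germ-baire}. Its conclusion is (b),
where $s'$ is obtained by intersecting the open set of $s_n$ with $D(g)$.

2) {\it (b) implies (c).}
The elements $[z_n]$ lie in a finitely generated module over the noetherian ring $R_{s',\Q}$.

3) {\it (b) implies (a).}
For each $m$, apply \ref{countable-opens} to $d\colon C^i_{(\Y,m)}\to C^{i+1}_{(\Y,m)}$, and call
$\Sigma_m$ the resulting set. For $h\in\Sigma_m$, condition (b) at $s=(D(h),m)$ provides
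$s'=(\W',m')$, an integer $a$, and finitely many cocycles $y_j\in C^i_{s'}$. We claim that the
countably many classes $[y_j]$, obtained as $m$ and $h$ vary, generate $\HH^i(\CC)_x$.

Up to a power of $p$, any element of the stalk is $[z]$ for a cocycle $z$ at some stage $(D(g),m)$.
For a suitable $h\in\Sigma_m$ we have $z=\sum_lb_lz_l$ on $D(gh)$, with $z_l$ cocycles at $(D(h),m)$
and $b_l\to0$. Write $p^az_l=\sum_jP_{jl}y_j+dw_l$, with $P_{jl}\in R_{s'}$ and
$w_l\in C^{i-1}_{s'}$. At the stage $(\W'\cap D(gh),m')$ we obtain
\[
p^az=\sum_j\Big(\sum_lb_lP_{jl}\Big)y_j+d\Big(\sum_lb_lw_l\Big),
\]
and both series converge because $b_l\to0$.
\end{proof}

\subsection{Coherence of the inductive system in one degree}

\begin{vide}[Recollections]\label{LM}
Call a $\D^{(\bullet)}$-module $\NN^{(\bullet)}$ \emph{negligible} if for every $m$ there are
$m'\geq m$ and $a$ such that $p^a\tau\colon\NN^{(m)}\to\NN^{(m')}$ is zero. Caro's category
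$\underrightarrow{LM}_\Q$ is the quotient of the category of $\D^{(\bullet)}$-modules by the
negligible ones. We use the following facts from \cite[\S\S1.2 and 2]{Car16} about its objects which
are \emph{coherent up to lim-ind-isogeny}.
\begin{itemize}
\item This property is local. It holds for the system of cokernels, at the levels $m\geq m_0$, of a
finite matrix with entries in $\D^{(m_0)}$. (Such systems are taken to be $0$ for $m<m_0$.)
\item The functor $\varinjlim$ is an equivalence from these objects to coherent
$\D^\dagger$-modules.
\item A bounded complex belongs to $\LD$ if and only if all its cohomology modules have this
property.
\end{itemize}
\end{vide}

\begin{theo}\label{two-degrees}
Let $\CC^{(\bullet)}$ be of countable type. Suppose that $\HH^i(\CC)$ is coherent and that all stalks
of $\HH^{i+1}(\CC)$ are countably generated. Then $\HH^i(\CC^{(\bullet)})$ is coherent up to
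lim-ind-isogeny.
\end{theo}

\begin{proof}
1) {\it A coherent system mapping to $\HH^i(\CC^{(\bullet)})$.}
The assertion is local. Take a finite presentation of $\HH^i(\CC)$, shrink $\Y$, and multiply the
generators and the relations by powers of $p$. We may then assume, for some $m_0$, that the
generators come from cocycles $y_1,\dots,y_n\in C^i_{(\Y,m_0)}$, that the matrix of relations has
entries in $R_{(\Y,m_0)}$, and that the relations hold in $H^i_{(\Y,m_0)}$.

For $m\geq m_0$ let $\G^{(m)}$ be the cokernel of this matrix over $\D^{(m)}$. For $s=(\W,m)$, the
module $G_s=\Gamma(\W,\G^{(m)})$ is its cokernel over $R_s$. The $y_j$ define compatible
$R_s$-linear maps $\gamma_s\colon G_s\to H^i_s$, hence a morphism
$\gamma\colon\G^{(\bullet)}\to\HH^i(\CC^{(\bullet)})$ such that $\varinjlim\gamma$ is bijective.
It suffices to prove that the kernel and the cokernel of $\gamma$ are negligible.

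2) {\it Choice of stages.}
Fix $m\geq m_0$ and $x\in\Y$. There are stages $s_0=(\Y,m)\leq s_1\leq s_2\leq s_3$ at $x$ and an
integer $a$ such that:
\begin{itemize}
\item $p^a\tau(H^{i+1}_{s_0})$ lies in a finitely generated $R_{s_1}$-submodule $N$ of
$H^{i+1}_{s_1}$;
\item $p^a\tau(H^i_{s_1})$ lies in the image of $\gamma_{s_2}$;
\item $p^a\tau(\ker\gamma_{s_2})=0$ in $G_{s_3}$.
\end{itemize}
The first point is \ref{germs}(b) in degree $i+1$. The second follows from \ref{germs}(b) in degree
$i$ and from the surjectivity of $\varinjlim\gamma$ at $x$, applied to finitely many generators. The
third holds because $\ker\gamma_{s_2}$ is finitely generated and $\varinjlim\gamma$ is injective at
$x$.

For $z\in H^i_{s_1}$, choose $v\in G_{s_2}$ with $\gamma_{s_2}(v)=p^a\tau(z)$, and put
$\delta(z)=p^a\tau(v)\in G_{s_3}$. This is a well defined $A$-linear map, and
\begin{equation}\label{delta}
\gamma_{s_3}\circ\delta=p^{2a}\tau,\qquad \delta\circ\gamma_{s_1}=p^{2a}\tau .
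\end{equation}

3) {\it Passage to all smaller opens.}
Write $s_3=(\W_3,m_3)$ and let $D(g)$ be any principal open contained in $\W_3$. It need not contain
$x$. For $s=s_0,\dots,s_3$, let $s|g$ be the stage with open set $D(g)$ and the same level as $s$.
The complex $C_{s|g}$ is the completion of $C_s[1/g]$. So \eqref{uct-eq} gives exact sequences,
compatible with $\tau$,
\begin{equation}\label{seq}
0\to\Lambda_0(H^i_s[1/g])\to H^i_{s|g}\to\Lambda_1(H^{i+1}_s[1/g])\to0 .
\end{equation}
By right exactness, $G_{s|g}=\Lambda_0(G_s[1/g])$. Moreover $\gamma_{s|g}$ is
$\Lambda_0(\gamma_s[1/g])$ followed by the injection of \eqref{seq}. This is the naturality of
\eqref{uct-eq} for the chain map $(R_s)^n[-i]\to C_s$ given by the $y_j$.

The torsion of $N$ is killed by a power of $p$, so $\Lambda_1(N[1/g])=0$. Therefore $p^a\tau$ sends
$H^i_{s_0|g}$ into the submodule $\Lambda_0(H^i_{s_1}[1/g])$ of $H^i_{s_1|g}$. Now apply the functor
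$\Lambda_0(-[1/g])$ to \eqref{delta}. The first identity shows that $p^{3a}\tau(H^i_{s_0|g})$ lies in
the image of $\gamma_{s_3|g}$. The second, together with the injectivity in \eqref{seq}, shows that
$p^{2a}\tau(\ker\gamma_{s_0|g})=0$ in $G_{s_3|g}$.

4) {\it End of the proof.}
The integers $a$ and $m_3$ do not depend on $g$. Hence, over $\W_3$, the map $p^{3a}\tau$ from level
$m$ to level $m_3$ is zero on the sheaves $\ker\gamma$ and $\mathrm{coker}\,\gamma$. Finitely many
such opens $\W_3$ cover $\Y$, and we take the largest $a$ and the largest $m_3$.
\end{proof}

\section{Preservation of coherence by local cohomology, degree by degree}

We return to the setting of the introduction. We denote by $\D^{(m)}_\to$ and $\D^{(m)}_\leftarrow$
the completed transfer bimodules of $\ZZ^\sharp\hookrightarrow\X^\sharp$ with singularities along
$U$. Their limits, with $p$ inverted, are $\D^\dagger_\to$ and $\D^\dagger_\leftarrow$.

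\subsection{The comparison morphism}

\begin{vide}[Recollections]\label{recall}
We have $u^!(\E)=\D^\dagger_\to\otimes^{\mathbb L}_{\D^\dagger_\X}\E[-e]$. For an arbitrary
$\D^\dagger_\ZZ$-module $\NN$ and an arbitrary $\D^\dagger_\X$-module $\M$, put
\[
u_+\NN=\D^\dagger_\leftarrow\otimes_{\D^\dagger_\ZZ}\NN,\qquad
u^\flat\M=\mathcal Hom_{\D^\dagger_\X}(\D^\dagger_\leftarrow,\M).
\]
These functors are adjoint. The functors $u^{(\bullet)!}$ and $u^{(\bullet)}_+$ are defined level by
level, with completed derived tensor products. We use two results of \cite[\S5]{Car16}, which are
recalled in \cite[Introduction, 3.3.1 and 3.3.2]{Car12}.
\begin{enumerate}
\item For $\E\in\Dcoh(\D^\dagger_\X)$ there are functorial isomorphisms
\[
u^!(\E)\cong\varinjlim u^{(\bullet)!}(\E^{(\bullet)}),\quad
\RG(\E)\cong\varinjlim\RG(\E^{(\bullet)}),\quad
\RG(\E^{(\bullet)})\cong u^{(\bullet)}_+u^{(\bullet)!}(\E^{(\bullet)}).
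\]
\item (Berthelot--Kashiwara.) The functor $u_+$ is an equivalence from coherent
$\D^\dagger_\ZZ$-modules to coherent $\D^\dagger_\X$-modules supported in $Z$.
\end{enumerate}
\end{vide}

\begin{vide}[Local coordinates]\label{coord}
Locally, $\X$ is affine with coordinates $t_1,\dots,t_d$, the divisor $T$ is principal,
$\ZZ=V(t_1,\dots,t_e)$, and $\mathfrak D$ is defined by a product of some of the $t_j$ with $j>e$.
Then
\[
\D^{(m)}_\leftarrow=\D^{(m)}_\X\Big/\sum_{j\leq e}\D^{(m)}_\X t_j
=\widehat{\bigoplus}_{\nu\in\N^e}\,\xi^{(m)}_\nu\D^{(m)}_\ZZ,
\qquad
\xi^{(m)}_\nu=\Big(\prod_{j\leq e}\lfloor\nu_j/p^m\rfloor!\Big)\partial^{[\nu]},
\]
where $\partial^{[\nu]}=\prod_{j\leq e}\partial_j^{\nu_j}/\nu_j!$ (compare the proof of
\cite[3.2.2]{Car12}). By \ref{coeff} and passage to the limit, $\D^\dagger_\leftarrow$ is flat over
$\D^\dagger_\ZZ$. So $u_+$ is exact.

The natural map from a derived tensor product to its completion gives, after applying $\varinjlim$,
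a morphism $u_+u^!(\E)\to\RG(\E)$. It is defined globally and is functorial in $\E$. We denote its
$i$-th cohomology by
\[
c^i\colon u_+\HH^iu^!(\E)\longrightarrow\HH^{\dagger i}_Z(\E).
\]
\end{vide}

\begin{vide}[Reduction to free complexes]\label{free}
Suppose that we are in the local situation of \ref{coord}, and fix $\E$ and $i$. By Theorems A and B,
for any $n$ there are a bounded complex $\PP$ of finite free $\D^\dagger_\X$-modules and a morphism
$\PP\to\E$ whose cone has cohomology only in degrees $<-n$. A coherent module is the limit of a
coherent system of modules $\M^{(\bullet)}$. The complexes $u^{(m)!}\M^{(m)}$ and
$u_+^{(m)}u^{(m)!}\M^{(m)}$ have no cohomology in degrees $>e+1$, since they are derived inverse
limits of complexes with quasi-coherent cohomology in degrees $\leq e$. Hence, for $n$ large,
$\PP\to\E$ induces isomorphisms on $\HH^i$ and $\HH^{i+1}$ of the inverse image and of the local
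cohomology. This holds in $\underrightarrow{LM}_\Q$, and therefore also in the limit. For questions in
these two degrees we may assume that $\E=\PP$.

After rescaling the bases by powers of $p$, the complex $\PP$ comes from a complex $\PP^{(m_0)}$ of
finite free $\D^{(m_0)}_\X$-modules. Let $\PP^{(m)}$ be its extension to level $m\geq m_0$, and $0$
for $m<m_0$. Put
\[
\CC^{(m)}=\D^{(m)}_\to\otimes_{\D^{(m)}_\X}\PP^{(m)}[-e],\qquad
\cS^{(m)}=\D^{(m)}_\leftarrow\widehat\otimes_{\D^{(m)}_\ZZ}\CC^{(m)} .
\]
Modulo each power of $\pi$, the terms of these complexes are quasi-coherent and
$\D^{(m)}_\leftarrow$ is free over $\D^{(m)}_\ZZ$. So $\CC^{(\bullet)}$ represents
$u^{(\bullet)!}(\E^{(\bullet)})$ and $\cS^{(\bullet)}$ represents $\RG(\E^{(\bullet)})$ (see also
\cite[3.4.2 and 3.4.4]{Car12}). They are of countable type, on $\ZZ$ and on $\X$ respectively.

Every principal open of $\ZZ$ is cut out by a principal open of $\X$, so we index both complexes by
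the stages $s=(\W,m)$ of $\X$. Let $R_s$, $\Xi_s$, $C_s$ and $S_s$ be the sections over $\W$ of
$\D^{(m)}_\ZZ$, $\D^{(m)}_\leftarrow$, $\CC^{(m)}$ and $\cS^{(m)}$. Then
\[
S_s=\Big\{\sum_\nu\xi^{(m)}_\nu\otimes z_\nu \;:\; z_\nu\in C_s,\ z_\nu\to0\Big\},
\]
and the differential acts on each $z_\nu$. The stalk of $c^i$ at $x$ is the colimit, with $p$
inverted, of the maps
\begin{equation}\label{cs}
\Xi_s\otimes_{R_s}H^i(C_s)\to H^i(S_s),\qquad
\Big(\sum_\nu\xi^{(m)}_\nu P_\nu\Big)\otimes z\mapsto\sum_\nu\xi^{(m)}_\nu\otimes P_\nu z .
\end{equation}
\end{vide}

\begin{vide}[Coefficient operators]\label{operators}
Put $\CC=\varinjlim\CC^{(m)}_\Q$ and $\cS=\varinjlim\cS^{(m)}_\Q$, and write the sections of $\cS$ as
series $\sum\partial^{[\nu]}\otimes z_\nu$. We have chain maps $\iota\colon\CC\to\cS$,
$z\mapsto1\otimes z$, and $\pr_\nu\colon\cS\to\CC$, which extracts $z_\nu$.

For $j\leq e$, let $\epsilon_j$ be the $j$-th basis vector of $\N^e$. Multiplication by $t_j$ sends
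$\partial^{[\nu]}\otimes z$ to $-\partial^{[\nu-\epsilon_j]}\otimes z$ if $\nu_j>0$, and to $0$ if
$\nu_j=0$. Define
$\sigma_j(\partial^{[\nu]}\otimes z)=-\partial^{[\nu+\epsilon_j]}\otimes z$. Since
$\lfloor(n+1)/p^{m+1}\rfloor\leq\lfloor n/p^m\rfloor$ for all $n\geq 0$, this formula maps
$\cS^{(m)}$ into $\cS^{(m+1)}$, and so defines a chain endomorphism of $\cS$. The operator
$1-\sigma_jt_j$ is the projection on the terms with $\nu_j=0$. Hence
\begin{equation}\label{identities}
\pr_0\circ\iota=1,\qquad t_j\circ\iota=0,\qquad
\prod_{j\leq e}(1-\sigma_jt_j)=\iota\circ\pr_0 .
\end{equation}
The same formulas define right $\D^\dagger_\ZZ$-linear operators with $\D^\dagger_\ZZ$ and
$\D^\dagger_\leftarrow$ in place of $\CC$ and $\cS$. They therefore define operators on $\NN$ and
$u_+\NN$ satisfying \eqref{identities}, for every $\D^\dagger_\ZZ$-module $\NN$. By \eqref{cs}, we
have $\pr_\nu(c^i(P\otimes h))=\pr_\nu(P)\,h$.
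\end{vide}

\subsection{Stability of coherence in an arbitrary degree}

\begin{theo}\label{main}
Let $\E\in\Dcoh(\D^\dagger_\X)$ and $i\in\Z$. Put $\HH=\HH^iu^!(\E)$ and
$\M=\HH^{\dagger i}_Z(\E)$.
\begin{enumerate}
\item The morphism $c^i\colon u_+\HH\to\M$ is injective, and its adjoint $\HH\to u^\flat\M$ is
bijective.
\item For $x\in Z$, the following conditions are equivalent:
\begin{enumerate}
\item $\HH_x$ is countably generated over $\D^\dagger_{\ZZ,x}$;
\item $\M_x$ is countably generated over $\D^\dagger_{\X,x}$;
\item $c^i_x$ is bijective.
\end{enumerate}
\item The module $\HH$ is coherent (resp.\ of finite type, resp.\ zero) if and only if $\M$ is.
In each of these cases $c^i$ is an isomorphism.
\end{enumerate}
\end{theo}

\begin{proof}
The assertions are local, so we place ourselves in the situation of \ref{free}. Then
$\HH=\HH^i(\CC)$ and $\M=\HH^i(\cS)$.

1) {\it Proof of the first assertion.}
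Taking coefficients gives a map $H^i(S_s)\to\prod_\nu H^i(C_s)$. Its composite with \eqref{cs} is
injective by \ref{coeff}. So \eqref{cs} is injective, and so is $c^i$.

The sheaf $u^\flat\M$ is the subsheaf of $\M$ killed by $t_1,\dots,t_e$, and the adjoint of $c^i$ is
induced by $\iota$. The identities \eqref{identities} pass to cohomology. The first shows that
$\iota$ is injective. The third shows that a section $\mu$ killed by all the $t_j$ equals
$\iota(\pr_0\mu)$. Hence $\HH\cong u^\flat\M$. The same argument shows that, for every
$\D^\dagger_\ZZ$-module $\NN$, the unit of adjunction is an isomorphism
\begin{equation}\label{unit}
\NN\cong u^\flat u_+\NN .
\end{equation}

2) {\it (a) implies (c) and (b).}
Let $s=(\W,m)$ be a stage at $x$ and let $\mu$ be a cocycle of $S^i_s$. As $C_s$ is torsion-free, we
can write $\mu=\sum_\nu\xi^{(m)}_\nu\otimes p^{r_\nu}z_\nu$, where the $z_\nu$ are cocycles of $C^i_s$
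and $r_\nu\to\infty$. By \ref{germs}(b), there are a stage $s'\geq s$ at $x$, an integer $a$ and
cocycles $y_1,\dots,y_n\in C^i_{s'}$ such that, for all $\nu$,
\[
p^az_\nu=\sum_{j=1}^nP_{j\nu}y_j+dw_\nu\qquad\text{with }P_{j\nu}\in R_{s'},\
w_\nu\in C^{i-1}_{s'} .
\]
The series $P_j=\sum_\nu\xi^{(m)}_\nu p^{r_\nu}P_{j\nu}$ converges in $\Xi_{s'}$, and the series
$w=\sum_\nu\xi^{(m)}_\nu\otimes p^{r_\nu}w_\nu$ converges in $S^{i-1}_{s'}$. We have
$p^a\mu=\sum_jP_j\otimes y_j+dw$. So $[\mu]$ is in the image of $c^i_x$, which proves (c).

Since $1$ generates $\D^\dagger_\leftarrow$ as a left module, $\iota$ sends a generating set of
$\HH_x$ to a generating set of $(u_+\HH)_x\cong\M_x$. This proves (b).

3) {\it Each of (b) and (c) implies (a).}
We check condition \ref{germs}(c) for $\CC^{(\bullet)}$. Let $s=(\W,m)$ be a stage at $x$ and let
$(z_n)$ be a sequence of cocycles of $C^i_s$.

Assume (b). Apply \ref{germs} to the complex $\cS^{(\bullet)}$ on $\X$ and to the cocycles
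$\iota(z_n)$. For some $n$ we obtain a relation $[\iota z_n]=\sum_{j<n}Q_j[\iota z_j]$ with
$Q_j\in\D^\dagger_{\X,x}$. Let $P_j$ be the class of $Q_j$ in $\D^\dagger_{\leftarrow,x}$. Applying
$\pr_0$ gives $[z_n]=\sum_{j<n}\pr_0(P_j)[z_j]$, as required.

Assume (c). Consider the cocycle $\mu=\sum_n\xi^{(m)}_{n\epsilon_1}\otimes p^nz_n$ of $S^i_s$. There
are a stage $s'$ at $x$ and finitely many $P_j\in\Xi_{s'}$ and $h_j\in\HH_x$ such that
$[\mu]=c^i(\sum_jP_j\otimes h_j)$. Now $\pr_{n\epsilon_1}[\mu]$ is a nonzero integer multiple of
$[z_n]$. It follows that every $[z_n]$ lies in $\sum_jR_{s',\Q}\,h_j$. This module is noetherian over
$R_{s',\Q}$, which again gives the required relation.

4) {\it Proof of the third assertion.}
If either $\HH$ or $\M$ is of finite type, then $c^i$ is an isomorphism by the second assertion. It
remains to see that $u_+$ preserves and reflects the three properties. It clearly preserves being
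zero and being of finite type, and it preserves coherence by \ref{recall}(2). By \eqref{unit} it
reflects being zero.

If $u_+\HH$ is of finite type, then locally its generators come from $u_+\HH'$ for a submodule
$\HH'\subset\HH$ of finite type. Then $u_+(\HH/\HH')=0$, so $\HH=\HH'$. If $u_+\HH$ is coherent, then
$u_+\HH\cong u_+\NN$ with $\NN$ coherent by \ref{recall}(2), and \eqref{unit} gives $\HH\cong\NN$.
\end{proof}

\subsection{Consequences for inductive systems}

\begin{theo}\label{systems}
Let $\E\in\Dcoh(\D^\dagger_\X)$. Suppose that $\HH^iu^!(\E)$ is coherent and that all stalks of
$\HH^{i+1}u^!(\E)$ are countably generated. Then $\HH^iu^{(\bullet)!}(\E^{(\bullet)})$ and
$\HH^i\RG(\E^{(\bullet)})$ are coherent up to lim-ind-isogeny.
\end{theo}

\begin{proof}
By \ref{main}, the same hypotheses hold for $\HH^{\dagger i}_Z(\E)$ and
$\HH^{\dagger\,i+1}_Z(\E)$. The assertion is local, so it follows from \ref{two-degrees} applied to
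the complexes $\CC^{(\bullet)}$ and $\cS^{(\bullet)}$ of \ref{free}.
\end{proof}

\begin{coro}\label{range}
Let $\E\in\Dcoh(\D^\dagger_\X)$ and $n\in\Z$. The following conditions are equivalent.
\begin{enumerate}
\item $\HH^iu^!(\E)$ is coherent for all $i\geq n$.
\item $\HH^{\dagger i}_Z(\E)$ is coherent for all $i\geq n$.
\item $\HH^iu^{(\bullet)!}(\E^{(\bullet)})$ is coherent up to lim-ind-isogeny for all $i\geq n$.
\item $\HH^i\RG(\E^{(\bullet)})$ is coherent up to lim-ind-isogeny for all $i\geq n$.
\end{enumerate}
If $\E$ is a module and $n=e$, they hold exactly when $u^*(\E)$ is coherent. In that case
$\HH^{\dagger e}_Z(\E)\cong u_+u^*(\E)$.
\end{coro}

\begin{proof}
Conditions 1 and 2 are equivalent by \ref{main}. They imply 3 and 4 by \ref{systems}, and the
converses follow by applying $\varinjlim$. For a module, $\HH^iu^!(\E)=0$ when $i>e$.
\end{proof}

The last assertion contains \cite[3.4.6]{Car12}, since an overconvergent log-isocrystal is coherent.
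For $n$ sufficiently negative, one obtains the implication asked about in \cite[3.4.10]{Car12}.

\subsection{Examples, and failure in a single degree for inductive systems}

From now on $T$ and $\mathfrak D$ are empty, $\ZZ=\widehat{\mathbb A}^1_\V$ has coordinate $y$, and
$u$ is the zero section of $\X=\ZZ\times\widehat{\mathbb A}^e_\V$.

\begin{exam}\label{examples}
1) For $\E=\D^\dagger_\X$ we have $\HH^eu^!(\E)=\D^\dagger_\to$. The sequence $z_n=\partial_1^n$
violates \ref{germs}(c) at every point. So $c^e$ is not surjective at any point of $Z$.

2) Let $e=2$ and $\E=\D^\dagger_\X/(\D^\dagger_\X t_1+\D^\dagger_\X(yt_2-p))$. As $t_1,\,yt_2-p$ is a
regular sequence and $\D^\dagger_\X$ is flat over $\OO_{\X,\Q}$, the complex $u^!(\E)$ is the Koszul
complex of these two functions acting on the right of $\D^\dagger_\to$. The action of $t_1$ is
surjective, so $u^*(\E)=0$.

The sections of $\HH^0u^!(\E)$ are the series $\sum P_n\partial_2^{[n]}$, with
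$P_n\in\D^\dagger_\ZZ$, such that $P_{n+1}y=pP_n$. On an open which avoids $0$, the operator $P_0$ is
arbitrary. On an open $\W$ containing $0$, each $P_n$ is right divisible by all powers of $y$, hence
zero. So $\HH^0u^!(\E)$ is the extension by zero of $\D^\dagger_{\ZZ\setminus\{0\}}$. Its first
cohomology group on $\W\ni 0$ is $\D^\dagger_{\ZZ,0}/\Gamma(\W,\D^\dagger_\ZZ)\neq0$.

Thus the acyclicity hypothesis of \cite[3.4.6]{Car12} can fail, and $u^!(\E)$ can be incoherent, even
when $u^*(\E)=0$. Note also that $c^0$ is bijective here by \ref{main}, although $\HH^0u^!(\E)$ is not
of finite type.
\end{exam}

\begin{theo}\label{counter}
Suppose that $\V$ contains an element $\varpi$ with $\varpi^{p-1}=-p$, and a unit $q$ whose residue
$\overline q$ is not a root of unity. Let $e=4$. There is a coherent $\D^\dagger_\X$-module $\E$ such
that $\HH^3u^!(\E)=0$ and $\HH^3u^{(\bullet)!}(\E^{(\bullet)})$ is not negligible. In particular, the
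latter is not coherent up to lim-ind-isogeny.
\end{theo}

\begin{proof}
The last statement follows from the others by the equivalence recalled in \ref{LM}. We shall construct
classes of level $0$ which appear when the point $\overline q^{\,n}$ is removed from $\ZZ$, and which
survive up to a level tending to infinity with $n$.

\medskip
0) {\it Power series.}
We use the variables $\partial/\varpi$, as in the theory of the Fourier transform \cite{NH}. Put
$r_m=|p|^{-1/((p-1)p^m)}$. For a nonempty open $\W\subset\ZZ$, let $A_m(\W)$ be the algebra of power
series in $\eta,\alpha,\beta,w,\zeta$, with coefficients in $\Gamma(\W,\OO_\ZZ)_\Q$, which converge on
the closed polydisc of radius $r_m$. Let $A(\W)=\bigcup_mA_m(\W)$. Let $B_m(\W)\subset A_m(\W)$ be the
subalgebra of series in $\eta,w,\zeta$ alone.

The valuation $v_p(n!/\lfloor n/p^m\rfloor!)=\sum_{j=1}^m\lfloor n/p^j\rfloor$ differs from
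$n(1-p^{-m})/(p-1)$ by at most $m$. So the norm of $(\partial/\varpi)^n$ at level $m$ is $r_m^n$, up
to a factor bounded independently of $n$. Consequently
\[
a\,\eta^l\alpha^{\nu_1}\beta^{\nu_2}w^{\nu_3}\zeta^{\nu_4}\longmapsto
(\partial_y/\varpi)^l\,a\prod_{j=1}^4(\partial_j/\varpi)^{\nu_j}
\]
identifies $A_m(\W)$ with $\Gamma(\W,\D^{(m)}_\to)_\Q$. Right multiplication by
$y,\partial_1/\varpi,\dots,\partial_4/\varpi$ becomes multiplication by $y,\alpha,\beta,w,\zeta$.
Right multiplication by $\varpi t_1,\dots,\varpi t_4$ becomes
$\partial_\alpha,\partial_\beta,\partial_w,\partial_\zeta$.

\medskip
1) {\it Definition of $\E$.}
Put $(a_1,a_2,a_3)=(0,q-1,w-1)$ and $\nabla_j=\partial_\beta-a_j\partial_\alpha$. Define operators on
$A(\W)^6$ by $\Theta=w\partial_\zeta-p^2$ and
\begin{multline*}
M(F_1,F_2,F_3,G_1,G_2,G_3)=\big(\nabla_1F_1,\ \nabla_2F_2,\ \nabla_3F_3,\\
F_1-F_2+\beta G_1,\ \ F_1-F_3+\beta G_2,\ \ yF_1-F_2-pF_3+(\beta-\alpha)G_3\big).
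\end{multline*}
By step 0, $\Theta$ is right multiplication by $t_4\partial_3-p^2$, and $M$ is right multiplication by
a matrix of polynomials in $y,t_1,t_2,\partial_1,\partial_2,\partial_3$. We use the same letters for
these differential operators. They commute, so they define a Koszul complex
\[
\PP=\big[(\D^\dagger_\X)^6\to(\D^\dagger_\X)^{12}\to(\D^\dagger_\X)^6\big]
\]
in degrees $-2,-1,0$. Put $\E=\HH^0(\PP)$. Let $\CC^{(\bullet)}$ be associated with $\PP$ as in
\ref{free}, with $m_0=0$. Then $\Gamma(\W,\CC^{(m)})_\Q$ is the Koszul complex of $M$ and $\Theta$ on
$A_m(\W)^6$, placed in degrees $2,3,4$.

\medskip
2) {\it Reduction of $M$ to a diagonal operator.}
Let $A'(\W)\subset A(\W)$ consist of the series independent of $\beta$. The substitution
$\alpha\mapsto\alpha+a_j\beta$ is an automorphism of $A(\W)$, since it and its inverse are polynomial
with coefficients in $\V$. It conjugates $\partial_\beta$ into $\nabla_j$. As $\partial_\beta$ is
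surjective on $A(\W)$, so is $\nabla_j$. The kernel of $\nabla_j$ consists of the series
$f(\alpha+a_j\beta)$ with $f\in A'(\W)$. Multiplication by $\beta$ and by $\beta-\alpha$ is injective,
and the cokernels are identified with $A'(\W)$ by setting $\beta=0$ and $\beta=\alpha$ respectively.

Hence $M$ has the same kernel and cokernel as the endomorphism
\[
(f_1,f_2,f_3)\longmapsto\big(f_1-f_2,\ f_1-f_3,\ yf_1(\alpha)-f_2(q\alpha)-pf_3(w\alpha)\big)
\]
of $A'(\W)^3$. These are in turn the kernel and cokernel of the endomorphism $L$ of $A'(\W)$ given by
\[
L\Big(\sum_{n\geq0}f_n\alpha^n\Big)=\sum_{n\geq0}g_nf_n\alpha^n,\qquad g_n=y-q^n-pw^n .
\]
All these identifications commute with $\Theta$. As $L$ is injective, so is $M$, and
\begin{equation}\label{H3}
\varinjlim_mH^3\big(\Gamma(\W,\CC^{(m)})_\Q\big)=\ker\big(\Theta\mid\mathrm{coker}\,L\big).
\end{equation}

We also need a statement at finite level. For $n\geq1$, restrict to $F_j$ homogeneous of degree $n$ in
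$(\alpha,\beta)$ and to $G_j$ homogeneous of degree $n-1$. In the target of $M$, take the first three
components of degree $n-1$ and the last three of degree $n$. This defines a direct summand of the
complex $\Gamma(\W,\CC^{(m)})_\Q$, compatibly with $\W$ and $m$. The reduction above applies to this
summand at level $m$, because it involves only polynomials in $\alpha,\beta$ over $B_m(\W)$. Its third
cohomology group is therefore
\begin{equation}\label{H3n}
\ker\big(\Theta\mid B_m(\W)/g_nB_m(\W)\big).
\end{equation}

\medskip
3) {\it The complex $\PP$ is a resolution of $\E$.}
By Theorems A and B we can work with $D=\Gamma(\X,\D^\dagger_\X)$. Let $I=(t_1,\dots,t_4)$. The right
ideals $I^nD$ have zero intersection, and each right module $I^nD/I^{n+1}D$ is a direct sum of copies
of $D/ID=A(\ZZ)$. By step 2, $M$ is therefore injective on $D^6$.

It remains to show that $\Theta$ is injective on $D^6/D^6M$. Suppose that $v\Theta=v'M$, with $v$ and
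$v'$ of level $m$. Let $D'$ be the Banach algebra of global operators of level $m$, with $p$ inverted,
in the variables $y,t_1,t_2,t_3$. Write
$v=\sum_{l,j\geq0}\xi^{(m)}_{l\epsilon_4}t_4^j\,v_{l,j}$, where the $v_{l,j}\in(D')^6$ tend to $0$, and
put $v_{l,-1}=0$. Comparing coefficients gives $v_{l,j-1}\partial_3-p^2v_{l,j}\in(D')^6M$. Since
$\partial_3$ commutes with $M$, induction on $j$ gives $v_{l,j}\in(D')^6M$. As $D'$ is noetherian,
$(D')^6M$ is closed. By the open mapping theorem the preimages of the $v_{l,j}$ tend to $0$. Thus
$v\in D^6M$.

It follows that $\CC^{(\bullet)}$ represents $u^{(\bullet)!}(\E^{(\bullet)})$.

\medskip
4) {\it The zeros of $g_n$.}
The equation $g_n=0$ expresses $y$ as a function of $w$. So $B_m(\W)/g_nB_m(\W)$ is the algebra of the
product of the polydisc $|\eta|,|\zeta|\leq r_m$ with the following affinoid subdomain of the line:
\[
Y_{n,m}(\W)=\{w \;:\; |w|\leq r_m,\ q^n+pw^n\text{ is integral and reduces into }\W\}.
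\]
There are two cases.
\begin{itemize}
\item If $\overline q^{\,n}\in\W$, then $Y_{n,m}(\W)$ contains $0$. It is connected, since over a finite
extension of $K$ it is a closed disc with finitely many open discs removed.
\item Suppose that $\overline q^{\,n}\notin\W$. If $n<(p-1)p^m$, then $|p|r_m^n<1$ and $g_n$ is a unit
of $B_m(\W)$. If $n\geq(p-1)p^m$, then $Y_{n,m}(\W)$ is a nonempty subdomain of the circle
$|w|=|p|^{-1/n}$.
\end{itemize}

\medskip
5) {\it Vanishing of $\HH^3u^!(\E)$.}
We show that \eqref{H3} vanishes for every nonempty $\W$. Let $f=\sum f_n\alpha^n$ and $f'$ be elements
of $A'(\W)$ with $\Theta f=Lf'$. Only finitely many $n$ satisfy $\overline q^{\,n}\notin\W$. Choose $m$
such that $f,f'\in A_m(\W)$ and $(p-1)p^m>n$ for all these $n$. For them, $g_n$ is a unit of $B_m(\W)$.

For any other $n$, the class of $f_n$ modulo $g_n$ satisfies $w\partial_\zeta f_n=p^2f_n$. Its Taylor
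expansion at $w=0$ therefore has no nonzero term of lowest order, so it vanishes. Since $Y_{n,m}(\W)$
is connected, the class of $f_n$ is zero.

Thus $g_n$ divides $f_n$ in $B_m(\W)$ for every $n$. The Gauss norm of $B_m(\W)$ is multiplicative and
$\|g_n\|\geq1$, so $\|f_n/g_n\|\leq\|f_n\|$. Hence $\sum(f_n/g_n)\alpha^n$ converges in $A_m(\W)$, and
its image under $L$ is $f$.

\medskip
6) {\it The inductive system is not negligible.}
Given $m$, take $n\geq(p-1)p^m$ and $\W=\ZZ\setminus\{\overline q^{\,n}\}$. On $Y_{n,0}(\W)$ we have
$|w|>1$. For $|\zeta|\leq r_0$ this gives $|p^2\zeta/w|<|p|^{1/(p-1)}$. So $\exp(p^2\zeta/w)$ is a unit
of $B_0(\W)/g_nB_0(\W)$, and it is killed by $\Theta$. By \eqref{H3n} it defines a class in
$H^3(\Gamma(\W,\CC^{(0)})_\Q)$.

For every nonempty open $\W'\subset\W$, the ring $B_m(\W')/g_nB_m(\W')$ is nonzero by step 4. So our
class remains nonzero at the stage $(\W',m)$. Therefore
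$\HH^3(\CC^{(0)})_\Q\to\HH^3(\CC^{(m)})_\Q$ is nonzero on the stalks at the generic point of $\ZZ$.
As $m$ is arbitrary, $\HH^3(\CC^{(\bullet)})$ is not negligible.
\end{proof}

\end{document}
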